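\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}

\begin{document}

\title{Legendrian Invariance by Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ng's theorem that Legendrian-isotopic knots
have equivalent characteristic algebras, over $\Z[t,t^{-1}]$ and with
the full $\Z$ grading. The invariance of the Chekanov-Eliashberg
differential graded algebra (DGA) is not assumed, but is proved along
the way. We build the DGA of a front from left to right together with
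a finitely generated module over it, and each Reidemeister move
becomes a change of basis in this module.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $\R^3$ is {\it Legendrian} if the form $dz-y\,dx$ vanishes
on it. Such a knot can be recovered from its {\it front}, which is its
image in the $xz$ plane. Chekanov \cite{Che} and Eliashberg \cite{Eli}
attached to a Legendrian knot a DGA whose differential counts immersed
disks, and Etnyre, Ng and Sabloff \cite{ENS} lifted it from $\Z/2$ to
$\Z[t,t^{-1}]$. Ng \cite{Ng} expressed this DGA in terms of fronts and
introduced the {\it characteristic algebra}, its quotient by the ideal
generated by boundaries. His main theorem says that
{\it Legendrian-isotopic knots have equivalent characteristic
algebras}. He used it to show, among other things, that a Legendrian
knot of rotation number zero need not be isotopic to its Legendrian
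mirror.

Ng's proof is a brief reduction to the invariance of the DGA, and so
all of the work lies in that result. The standard argument is given in
\cite{Che,ENS} and surveyed in \cite{EN}; a version for fronts is in
\cite{thesis}. It has two laborious parts. The first is the study of
how disks break and glue. This is needed to prove $\d^2=0$, and again
to follow the disks, which can be large and overlap themselves,
through each Reidemeister move. The second is the removal of the two
generators created by a double point move. These can appear in the
differentials of many other generators, and they are eliminated by
constructing a chain map and a chain homotopy together, by induction
on height; see \cite[\S 8.4]{Che} and \cite[\S 2.1]{RS}.

The proof in this paper needs neither part. To a vertical line we
attach the DGA generated by the vertices on its left, and a
differential module over that DGA with one basis vector for each
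strand on the line. As the line passes a vertex, we adjoin a generator
$a$ and form the vector $e_{k+1}+e_ka$. If the basis is changed
triangularly, then $a$ is merely translated, and this is an elementary
automorphism. Thus the rest of the front sees only the isomorphism
class of the module, and a Reidemeister move can be checked on the
three basis vectors that it involves. Disks appear only in identifying
our DGA with Ng's. The argument covers all fronts, simple or not, with
signs and powers of $t$. The one result that we quote is the
Reidemeister theorem for fronts \cite{Swi}.

Several ingredients are borrowed. Triangular complexes on the slices
of a front, with cancellation at cusps, are Pushkar's Morse complex
sequences \cite{Hen,HR}, which build on \cite{Bar}. Henry \cite{Hen}
sweeps changes of basis along a front in order to study augmentations,
and related flags occur in \cite{STZ}. Counts of half-disks along a
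vertical line are the basis of Sivek's bordered DGA \cite{Siv}, which
is the closest earlier work; see also \cite{FR,Su,ABS}, and
\cite{Kal} for the matrices attached to crossings. What we add is to
take the DGA itself as the coefficient ring of a Morse complex
sequence, and to derive the invariance of the DGA from that of the
module.

In Section~\ref{sec:slices}, we construct the DGA slice by slice, and
in Section~\ref{sec:moves} we prove its invariance.
Section~\ref{sec:charalg} deduces Ng's theorem
(Theorem~\ref{thm:main}). It also gives a short proof of his companion
result on Poincar\'e-Chekanov polynomials.

\section{Chekanov-Eliashberg DGA by slices}
\label{sec:slices}

We recall the definition of the DGA in Section~\ref{ssec:def}.
Section~\ref{ssec:states} gives an algebraic construction, and
Section~\ref{ssec:disks} shows that the two agree.

\subsection{The DGA of a front}
\label{ssec:def}

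Let $Y$ be the front of an oriented Legendrian knot with rotation
number $r$. Its {\it vertices} are its crossings and right cusps. The
{\it resolution} of $Y$ is the plane diagram in which each left cusp is
rounded to a left cap, and each right cusp is replaced by a crossing
followed by a right cap, enclosing a {\it small loop}. Every vertex $a$
now has left, right, top and bottom quadrants. The {\it upper} strand
at $a$ is the one that is higher just to the left of $a$, and the other
is the {\it lower} strand. The {\it capping path} $\gamma_a$ starts at
$a$ on the lower strand and follows the orientation until it returns
to $a$.

Let $A$ be the free unital algebra on the vertices over
$\Z[t,t^{-1}]$, with $t$ central of degree $|t|=2r$. The degree of a
crossing $a$ is the number of cusps that $\gamma_a$ traverses upwards,
minus the number it traverses downwards. A right cusp has degree $1$ if
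it is traversed upwards, and $1-2r$ otherwise.

A {\it disk} at $a$ is an orientation-preserving immersion $f$ of
$D^2$, taken up to reparametrization, with boundary on the resolution
and with each corner covering one quadrant. One corner, the
{\it initial} one, covers the left or right quadrant at $a$. The others
cover top or bottom quadrants, at $a_1,\ldots,a_l$ in counterclockwise
order. We set
\begin{equation}\label{eq:def}
\d a=\sum_f \pm\, t^{-n(f)}a_1\cdots a_l .
\end{equation}
Here each bottom corner of even degree contributes a sign $-1$, and
$n(f)$ is the number of times that the cycle
$f(\d D^2)+\gamma_a-\sum\gamma_{a_i}$ winds around the knot. We extend
$\d$ linearly over $\Z[t,t^{-1}]$ by the signed Leibniz rule. This is
the definition of \cite[\S 2.2]{Ng}, read on the resolution; the extra
term $1$ or $t^{-1}$ written there for a right cusp is the small loop.

An {\it elementary automorphism} adds to one generator an expression of
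the same degree in the others. A {\it tame isomorphism} is a
composition of elementary automorphisms and a degree-preserving
bijection of generators; between DGAs it must commute with $\d$. A
{\it stabilization} adjoins two generators $a,b$ with $\d b=\pm a$ and
$\d a=0$. Two DGAs are {\it equivalent} if they become tamely
isomorphic after some stabilizations.

It is convenient to trade the capping paths for a base point $p$,
chosen away from the cusps and crossings on a strand directed to the
right. Let $m(a)\in\{0,1\}$ be the number of times that $\gamma_a$
passes $p$. Thus $m(a)=1$ exactly when, travelling from $p$, we meet
the upper strand at $a$ before the lower one. Call $t^{m(a)}a$ the
{\it normalized} generator. In normalized generators, \eqref{eq:def}
holds with $n(f)$ equal to the signed number of times that $f(\d D^2)$
passes $p$.

Choose an integer function $\mu$ on $Y$, locally constant away from $p$
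and the cusps, which is larger by $1$ on the upper branch of each cusp
than on the lower. It increases by $2r$ as we pass $p$, and so a
normalized generator has degree
$\mu(\text{upper})-\mu(\text{lower})$. We use normalized generators
until the last step of Section~\ref{ssec:end}.

\subsection{States}
\label{ssec:states}

\begin{definition}
A {\it state} consists of a DGA $(A,\d)$, free on finitely many given
generators over $\Z[t,t^{-1}]$, and a free graded right $A$-module $M$
with an ordered homogeneous basis $e_1,\ldots,e_n$ and a differential
$d$ of degree $-1$. We require that $d^2=0$, that
$d(w\alpha)=(dw)\alpha+(-1)^{|w|}w\,\d\alpha$, and that
\[
de_j=\sum_{i<j}s_i\,e_i\,D_{ij},
\qquad\text{where } s_i=-(-1)^{|e_i|}\text{ and } D_{ij}\in A.
\]
We write $F_j$ for the span of $e_1,\ldots,e_j$.
\end{definition}

Call a homogeneous vector $w$ {\it cancelling in position $k$} if
$w\in e_{k+1}+F_k$ and $dw\in\pm e_k+F_{k-1}$. In that case $dw,w$ can
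replace $e_k,e_{k+1}$ in the basis. Hence
\[
M/w:=M/(wA+(dw)A)
\]
is again a state, with basis the images of the $e_i$ for $i\ne k,k+1$.
Note that $F_{k+1}$ and $F_{k-1}$ have the same image in $M/w$.

We may assume that the cusps, the crossings and $p$ have distinct $x$
coordinates. Start to the left of $Y$ with $A=\Z[t,t^{-1}]$ and $M=0$,
and move a vertical line to the right. The vector $e_i$ corresponds to
the $i$-th strand from the top, and its degree is the value of $-\mu$
on that strand. The state changes by four operations.

\smallskip
{\it Left cusp $L_k$.} Insert new basis vectors $u,v$ in positions
$k,k+1$, with $du=0$ and $dv=su$, where $s=(-1)^{|v|}$. Thus the new
entry $D_{k,k+1}$ is $1$.

{\it Base point on strand $k$.} Replace $e_k$ by $e_kt^{-1}$. This
multiplies column $k$ of $D$ by $t^{-1}$ and row $k$ by $t$.

{\it Crossing $X_k$ and right cusp $R_k$, on strands $k,k+1$.} Put
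$\delta=0$ for $X_k$ and $\delta=1$ for $R_k$. Adjoin to $A$ a
generator $a$ of degree $|e_{k+1}|-|e_k|$, extend scalars in $M$, and
set
\[
\d a=\delta+D_{k,k+1},\qquad w=e_{k+1}+e_ka.
\]
The coefficient of $e_k$ in $d^2e_{k+1}=0$ shows that
$\d D_{k,k+1}=0$, so $\d^2a=0$. Moreover,
\begin{equation}\label{eq:dw}
dw=-\delta s_ke_k+\sum_{i<k}s_ie_i\,(D_{i,k+1}+D_{ik}a).
\end{equation}
For $X_k$, replace the pair $(e_k,e_{k+1})$ in the basis by $(w,e_k)$.
For $R_k$, the vector $w$ is cancelling, and we replace $M$ by $M/w$.

\smallskip
Let us record the effect on $D$. Take $i<k$ and $j>k+1$. Using
\eqref{eq:dw} and substituting $e_{k+1}=w-e_ka$ in $de_j$, we find that
$X_k$ gives $D'_{k,k+1}=0$ and
\begin{equation}\label{eq:X}
\begin{aligned}
D'_{ik}&=D_{i,k+1}+D_{ik}a, &\qquad D'_{i,k+1}&=D_{ik},\\
D'_{k+1,j}&=D_{kj}-(-1)^{|a|}aD_{k+1,j}, & D'_{kj}&=D_{k+1,j}.
\end{aligned}
\end{equation}
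For $R_k$, we make the same substitution and then impose $w=0$ and
$dw=0$. The latter reads $s_ke_k=\sum_{i<k}s_ie_iD'_{ik}$. So rows and
columns $k,k+1$ are deleted, and
\begin{equation}\label{eq:R}
D_{ij}\quad\text{becomes}\quad D_{ij}+D'_{ik}D'_{k+1,j}.
\end{equation}
In both cases the entries not mentioned are unchanged.

\begin{example}
Consider the trefoil $L_1L_3X_2X_2X_2R_1R_1$, read from left to right,
with crossings $a,b,c$ and with $p$ on the bottom strand after $c$. The
pair $(D_{12},D_{34})$ takes the values $(1,1)$, $(a,-a)$,
$(1+ab,1+ba)$ and $(a+c+abc,\,-a-c-cba)$. The right cusps therefore
have differentials $1+a+c+abc$ and $1-t^{-1}(a+c+cba)$.
\end{example}

\subsection{Comparison with the count of disks}
\label{ssec:disks}

\begin{proposition}\label{prop:disks}
The DGA obtained by sweeping across all of $Y$ is the DGA of
Section~\ref{ssec:def}. In particular, the sums \eqref{eq:def} are
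finite, $\d$ has degree $-1$, and $\d^2=0$.
\end{proposition}

\begin{proof}
Let $\ell$ be a generic vertical line. A {\it half-disk} from $i$ to
$j$ is defined like a disk, except that it lies to the left of $\ell$,
and in place of an initial corner it has a side on $\ell$ between
strands $i<j$. Read its signed monomial counterclockwise from strand
$i$, and let $H_{ij}$ be the sum of these monomials. We will see that
$H$ and $D$ satisfy the same recursion.

Consider the function $x$ on a disk or half-disk. Away from $\ell$, a
local maximum is either a corner in a left quadrant, or a point where
the boundary rounds a right cap with the disk on the inside. In the
second case the vertical segments to the left of that point shrink to
the vertex, and the disk is the small loop. In every other disk or
half-disk, $x$ therefore has a single local maximum: the initial
corner, which must cover a left quadrant, or the side on $\ell$. It
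follows that the boundary never rounds a left cap with the disk on the
outside. Indeed, the vertical arcs from such a point would cut off two
pieces extending to the right, each containing a local maximum.

Now slice a half-disk into vertical segments, and follow them from left
to right. A segment can be born inside a left cap, and two segments can
merge around the outside of a right cap. Otherwise the endpoints follow
the strands, possibly turning at a top or bottom corner. Conversely,
any such history that ends in one segment assembles into a unique
half-disk.

At a left cap, then, $H$ acquires the entry $H_{k,k+1}=1$ and is
otherwise extended by zeros. At $p$, a lower endpoint contributes
$t^{-1}$ and an upper endpoint contributes $t$. At a vertex $a$, an
endpoint can go straight. A lower endpoint on strand $k$ can instead
turn, which appends $a$ to the monomial. An upper endpoint on strand
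$k+1$ can instead turn, which covers the bottom quadrant and prepends
$-(-1)^{|a|}a$. No segment from $k$ to $k+1$ emerges, because it would
begin in a right quadrant. This is \eqref{eq:X}. After a right cap, a
segment from $i$ to $j$ either was already present or is the merger of
segments from $i$ to $k$ and from $k+1$ to $j$. This is \eqref{eq:R}.

Finally, the disks at $a$ other than the small loop are the half-disks
from $k$ to $k+1$ just before $a$, closed up in the left quadrant.
Hence $\d a=\delta+H_{k,k+1}$, and the result follows by induction.
\end{proof}

\section{Invariance of the DGA}
\label{sec:moves}

The goal of this section is a new proof of the following result.

\begin{theorem}[\cite{Che,ENS}]\label{thm:dga}
If two oriented Legendrian knots are Legendrian isotopic, then the DGAs
of their fronts are equivalent.
\end{theorem}

By \cite{Swi}, the two fronts are related by planar isotopies through
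fronts and by the following moves, where words are read from left to
right:
\[
\begin{array}{lll}
\text{I:} & L_{k+1}X_kR_{k+1}\leftrightarrow\emptyset,
 & L_kX_{k+1}R_k\leftrightarrow\emptyset,\\[2pt]
\text{IIa:} & L_{k+1}X_kX_{k+1}\leftrightarrow L_k,
 & L_kX_{k+1}X_k\leftrightarrow L_{k+1},\\[2pt]
\text{IIb:} & X_kX_{k+1}R_k\leftrightarrow R_{k+1},
 & X_{k+1}X_kR_{k+1}\leftrightarrow R_k,\\[2pt]
\text{III:} & X_kX_{k+1}X_k\leftrightarrow X_{k+1}X_kX_{k+1}.
\end{array}
\]
Planar isotopy has no effect on \eqref{eq:def}, so only the moves need
attention. Section~\ref{ssec:basis} reduces this to a local question,
which is answered in Section~\ref{ssec:local}.

\subsection{Change of basis}
\label{ssec:basis}

A degree-preserving map $M\to M'$ between modules of equal rank is
{\it unitriangular} if it sends each $e_j$ into $e'_j+F'_{j-1}$. An
{\it isomorphism of states} is a tame isomorphism of the DGAs together
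with a unitriangular chain map that is linear over it. Such a map is
automatically bijective.

We have a ready supply of automorphisms. Suppose that $h\colon M\to M$
is $A$-linear of degree $1$, with $h(F_j)\subset F_{j-1}$ for all $j$.
Then
\[
g=1+dh+hd
\]
is a unitriangular chain map. It is $A$-linear because the two Leibniz
terms cancel.

\begin{lemma}\label{lem:cancel}
If $w$ and $w'$ are cancelling in position $k$ and $w'-w\in F_{k-1}$,
then the states $M/w$ and $M/w'$ are isomorphic.
\end{lemma}

\begin{proof}
Use the basis with $dw,w$ in positions $k,k+1$. Let $h(dw)=w'-w$, and
let $h$ vanish on the other basis vectors. Then $g(w)=w'$ and
$g(dw)=dw'$, so $g$ descends to the quotients.
\end{proof}

\begin{lemma}\label{lem:sweep}
Each of the four operations takes isomorphic states to isomorphic
states.
\end{lemma}

\begin{proof}
Identify the two states by the isomorphism. We then have one module
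with two bases, $e_j$ and $f_j\in e_j+F_{j-1}$. The claim is clear for
a left cusp or the base point. At a vertex, write
\[
f_k\equiv e_k,\qquad f_{k+1}\equiv e_{k+1}+e_kq \pmod{F_{k-1}},
\]
with $q\in A$. In the second basis, the entry $D_{k,k+1}$ is replaced
by $D_{k,k+1}-\d q$. So if $a$ and $a'$ are the new generators for the
two bases, then $a'\mapsto a-q$ is a tame isomorphism of DGAs. Under
it,
\[
w'=f_{k+1}+f_ka'\equiv e_{k+1}+e_ka=w\pmod{F_{k-1}}.
\]
For $X_k$, this shows that the new bases again differ unitriangularly.
For $R_k$, apply Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{The moves}
\label{ssec:local}

To {\it stabilize} a state, we stabilize its DGA and extend scalars.
This leaves $D$ unchanged, and so commutes with the four operations. We
recognize stabilizations by the following observation.
\begin{itemize}
\item[$(*)$] If a DGA is obtained from a sub-DGA $B$ by adjoining $a,b$
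with $\d b=\pm a+\alpha$ and $\alpha\in B$, then it is a stabilization
of $B$ after the elementary substitution of $a\pm\alpha$ for $a$.
\end{itemize}

\begin{proposition}\label{prop:moves}
Apply both sides of a move to a state $(A,M)$. For move III, the
results are isomorphic. For the other moves, the result of the left
side is isomorphic to a stabilization of the result of the right side.
\end{proposition}

\begin{proof}
Only three consecutive basis vectors take part. We call them $e,u,v$,
label entries of $D$ by these letters, and write $F$ for the span of
the basis vectors that precede all three. Scalars are always extended
to the DGA of the left side. By \eqref{eq:X}, passing $e$ across $u$
and $v$ in either direction has the following effect:
\begin{align}
(e,u,v)&\to(u+ea,\ v+eb,\ e), & \d a&=D_{eu}, &
\d b&=D_{ev}-(-1)^{|a|}aD_{uv}; \label{eq:down}\\
(u,v,e)&\to(e+va+ub,\ u,\ v), & \d a&=D_{ve}, &
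\d b&=D_{ue}+D_{uv}a. \label{eq:up}
\end{align}
In both cases, the entry joining the strands of $u$ and $v$ remains
$D_{uv}$.

\smallskip
{\it Move III and the first move IIb.} The left side is \eqref{eq:down}
followed by a vertex $c$, with $\d c=\delta+D_{uv}$. The vector formed
at $c$ is
\[
w'=v+uc+e(b+ac),\qquad\text{and}\qquad
\d(b+ac)=D_{ev}+D_{eu}c+\delta(-1)^{|a|}a.
\]
The right side begins with the same vertex $c$, and forms $w=v+uc$.

For move III we have $\delta=0$, and the left side ends with the basis
$(w',u+ea,e)$. The right side continues by applying \eqref{eq:down} to
$(e,w,u)$. It ends with $(w+eb',u+ea,e)$, where
$\d b'=D_{ev}+D_{eu}c$ and $\d a=D_{eu}$. So $b'\mapsto b+ac$
identifies the two states.

For move IIb we have $\delta=1$. Substitute $b+ac$ for $b$; then $(*)$
shows that the DGA is a stabilization of $A\langle c\rangle$. The
modules are $M/w'$ and $M/w$. Since $w'-w\in eA$, they are isomorphic
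by Lemma~\ref{lem:cancel}, applied in the order $(e,u,v)$.

\smallskip
{\it The second move IIb.} The left side is \eqref{eq:up} followed by a
right cusp $c$, with $\d c=1+D_{uv}$. Now
$\d(b-ca)=-a+D_{ue}+cD_{ve}$, so $(*)$ applies after we substitute
$b-ca$ for $b$. Both modules equal $M/(v+uc)$. In this quotient $u$ and
$v$ lie in the image of $F$, so the basis vectors $e+va+ub$ and $e$
agree modulo $F$.

\smallskip
The remaining moves begin with a left cusp, which produces
$N=M\oplus uA\oplus vA$ with $dv=su$. Here $D_{uv}=1$, and the entries
joining $e$ to $u$ or $v$ vanish.

\smallskip
{\it Moves with initial order $(e,u,v)$.} For move IIa, \eqref{eq:down}
gives $\d b=\pm a$, so $(*)$ applies. Define a chain map $N\to N$ to be
the identity on $M$, with
\[
v\mapsto v+eb,\qquad u\mapsto s\,d(v+eb)\equiv u+ea\pmod F.
\]
It is unitriangular from the order $(u,v,e)$ to the order
$(u+ea,v+eb,e)$, as required.

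For move I, we have $|e|=|u|$. The crossing $a$ gives the order
$(u+ea,e,v)$, and the cusp has $\d c=1-a$, so $(*)$ applies. The
cancelling vector is $w=v+ec$, and
\[
s\,dw\equiv(u+ea)-e\pmod F.
\]
Thus the composition $M\subset N\to N/w$ sends $e$ to the surviving
basis vector $u+ea$, modulo $F$, and fixes the other basis vectors. It
is an isomorphism of states.

\smallskip
{\it Moves with initial order $(u,v,e)$.} Given a scalar $\beta$ of
degree $|e|-|u|$, let $h(e)=sv\beta$, and let $h$ vanish on the other
basis vectors of $N$. The chain map $g_\beta=1+dh+hd$ fixes the basis
vectors before $e$, adds multiples of $v$ to those after $e$, and
satisfies
\[
g_\beta(e)=e+u\beta+v\,\d\beta .
\]

For move IIa, \eqref{eq:up} gives $\d b=a$, so $(*)$ applies. The map
$g_b$ is unitriangular from the order $(e,u,v)$ to the order
$(e+va+ub,u,v)$, as required.

For move I, we have $|e|=|v|$. The crossing $a$ gives the order
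$(u,e+va,v)$, and the cusp has $\d c=1+a$, so $(*)$ applies. The
cancelling vector is $w=e+va+uc$, and $g_c(e)=w+v$. Thus $g_c$ induces
a chain map $M\to N/w$ which sends $e$ to the surviving basis vector
$v$. It is unitriangular, and so is an isomorphism of states.
\end{proof}

\subsection{End of the proof}
\label{ssec:end}

\begin{proof}[Proof of Theorem~\ref{thm:dga}]
Suppose that two fronts differ by one move. We may assume that the move
occurs in a vertical strip containing no other cusp or crossing. Choose
$p$ outside the strip, and choose the functions $\mu$ to agree outside
it. To the left of the strip, the two states are equal. Just to its
right, they are isomorphic after at most one stabilization, by
Proposition~\ref{prop:moves}. By Lemma~\ref{lem:sweep}, this remains
true for the rest of the sweep. By Proposition~\ref{prop:disks}, the
two DGAs are equivalent in normalized generators.

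It remains to undo the normalization. An elementary automorphism stays
elementary when the generators are multiplied by powers of $t$. So it
suffices to check that $m$ agrees on vertices which we have matched,
and on the two vertices of each stabilizing pair. Matched vertices have
the same upper strand and the same lower strand in both fronts. For a
stabilizing pair, the two points on the upper strands lie on one arc
within the move, and the two points on the lower strands lie on a
disjoint arc. Neither arc contains $p$, so the values of $m$ agree.
\end{proof}

\section{The characteristic algebra}
\label{sec:charalg}

We now obtain the two general results of \cite[\S 3]{Ng}.

\subsection{Invariance of the characteristic algebra}

\begin{definition}[\cite{Ng}]
The {\it characteristic algebra} of $(A,\d)$ is $\CC=A/I$, where $I$ is
the two-sided ideal generated by the differentials of the generators.
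We regard it as the pair $(A,I)$. Two pairs are {\it equivalent} if a
tame isomorphism carries one ideal onto the other, after finitely many
generators have been adjoined to each algebra. Each new generator may
or may not also be adjoined to the ideal.
\end{definition}

\begin{theorem}[\cite{Ng}]\label{thm:main}
The equivalence class of the $\Z$-graded characteristic algebra over
$\Z[t,t^{-1}]$ depends only on the Legendrian isotopy class of the
oriented knot.
\end{theorem}

\begin{proof}
We conclude as Ng does. By the Leibniz rule, $I$ is the ideal generated
by $\d A$, so a tame isomorphism of DGAs carries one such ideal onto
the other. A stabilization with $\d b=\pm a$ adjoins $a$ and $b$ to the
algebra and $a$ to the ideal. Now apply Theorem~\ref{thm:dga}.
\end{proof}

\subsection{Poincar\'e-Chekanov polynomials}

Set $t=1$, reduce modulo $2$, and grade by $\Z/2r$. An
{\it augmentation} is a graded unital algebra map
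$\eps\colon A\to\Z/2$ with $\eps\d=0$. With $\m=\ker\eps$, the
{\it Poincar\'e-Chekanov polynomial of order $n$} is the Poincar\'e
polynomial of the homology of $\m/\m^{n+1}$.

\begin{proposition}[\cite{Ng}]
The polynomials of orders one and two, for all augmentations, are
determined by the graded algebra $\CC$ and the number of generators of
$A$ in each degree.
\end{proposition}

\begin{proof}
Augmentations are the same as graded unital algebra maps $\CC\to\Z/2$.
Fix one, and let $\n=\m/I$ be its kernel in $\CC$. Write
$[W]=\sum_i(\dim W_i)\lambda^i$. The homology of a finite-dimensional
complex $W$ has Poincar\'e polynomial $[W]-(1+\lambda)[\d W]$.

Let $V=\m/\m^2$ and $B=\d V$. We are given $[V]$, and $V/B=\n/\n^2$.
This determines $[B]$, and hence determines the complex $V$ up to
isomorphism. Order one follows.

For order two, let $W=\m/\m^3$. It contains $\m^2/\m^3=V\otimes V$, and
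$[W]=[V]+[V]^2$. The image of $I$ in $W$ is $\d W+U$, where
$U=V\otimes B+B\otimes V$. We claim that
$\d W\cap U=\d(V\otimes V)$. The inclusion $\supset$ is clear.
Conversely, an element of $\d W\cap U$ is a cycle of $V\otimes V$ which
vanishes in $(V/B)\otimes(V/B)$. By the K\"unneth formula,
$H(V\otimes V)=H(V)\otimes H(V)$ injects into that space, so the cycle
is a boundary in $V\otimes V$. Therefore
\[
[\d W]=[W]-[\n/\n^3]-[U]+[\d(V\otimes V)].
\]
Every term on the right is determined by $\n$ and the complex $V$.
\end{proof}

\end{document}
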